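# A short proof of the logarithmic degeneration formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Maulik–Ranganathan degeneration formula for simple normal crossings degenerations, in its cycle-level and numerical vertex-by-vertex forms. One argument covers Donaldson–Thomas, Pandharipande–Thomas and Gromov–Witten theory. Its main step is a dimension count on Artin fans, and it uses no earlier degeneration formula.

## 1. Introduction

Let $Y\to B$ be a simple normal crossings (snc) degeneration. The logarithmic degeneration formula [MR2, Theorem B and §§8.2–8.4] writes the DT, PT and GW invariants of a smooth fibre as a finite sum over graphs $\gamma$. Each summand is a sum of products of invariants of pairs $X_v$, with one factor for each vertex $v$ of $\gamma$.

**Previous results.** For double point degenerations, the algebraic formula is due to J. Li [Li] for maps, and to Li–Wu [LW] and Maulik–Pandharipande–Thomas [MPT] for sheaves. For snc degenerations in GW theory, Abramovich–Chen–Gross–Siebert proved the decomposition into graphs [ACGS1] and a gluing formula for punctured maps [ACGS2]. Ranganathan [R] proved a gluing formula on a modification of the product of the vertex moduli spaces, and Parker [P] proved one for exploded manifolds.

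The vertex-by-vertex formula is due to Maulik and Ranganathan, and theirs is the only proof I know. Among recent works, [HHS] concerns degenerations of the source curve. The fourfold analogue [Liu] leaves the passage to independent vertex theories open for curves.

The proof in [MR2] has three stages. The first is a combinatorial splitting theorem (§10). The second is a preliminary gluing formula, which needs a compatible triple of obstruction theories (§11) and, for maps, is imported from [R]. The third transports that formula through a chain of modifications, using two flattenings with reduced fibres (§12).

**What is new.** The proof below makes four simplifications.

1. One dimension count (Lemma 1) replaces the chain of modifications. It needs no reduced fibres, so that hypothesis disappears from the theorem.
2. No compatible triple is constructed for the gluing. By a form of Siebert's theorem (Lemma 2), an identity in $K$-theory suffices.
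3. Tube components are detected numerically (Lemma 3). Combinatorial splitting then takes a few lines (Lemma 4), and $Y$ is never blown up.
4. The three theories are treated together. Neither the gluing theorem of [R] nor the decomposition theorem of [ACGS1] is used.

Several ideas are borrowed. Flatness of tropical evaluation maps and cutting by stars come from [R], [MoR] and [MR2]. Obstruction theories relative to evaluation spaces appear in [ACGS2].

**Scope.** I take as given the construction of the moduli spaces that occur in the statement, recalled in §2, and standard intersection theory and toric geometry. The Nakajima basis of [MR2], and the applications there to generating series and the GW/PT correspondence, are separate results and are not reproved.

## 2. Definitions and standard facts

We work over $\mathbb C$. Chow groups and cohomology have rational coefficients.

### 2.1. Cone complexes

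Cone complexes are finite and carry lattices. The Artin fan $\mathcal A_K$ of a complex $K$ is glued from quotients of affine toric varieties by their tori. It is irreducible of dimension $0$, with one stratum $B\mathbb G_m^{\dim\sigma}$ for each cone $\sigma$. Subcomplexes give open substacks.

A *refinement* is a morphism that is bijective on supports. It induces a proper birational map of Artin fans, of Deligne–Mumford (DM) type. Every complex has a smooth refinement, and a piecewise linear map becomes a morphism after refining its source.

A morphism is *flat* if it maps every cone onto a cone. Any morphism can be flattened [AK]: take a smooth subdivision of the target in which the image of each cone is a union of cones, and pull it back to the source.

Let $(B,0)$ be a smooth pointed curve. Given a height function $t\colon K\to\mathbb R_{\ge0}$, put
$$\mathcal B_K=B\times_{[\mathbb A^1/\mathbb G_m]}\mathcal A_K,$$
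and let $\mathcal B_{K,0}$ be its fibre over $0$. For a vertex $c$ of the slice $t^{-1}(1)$, the *star* $K_c$ is the fan of tangent cones at $c$ to the cells of the slice. The description of toric divisors gives the following, functorially in $K$.

**(T)** If the vertices $c$ are lattice points, then $\mathcal B_{K,0}$ is reduced and its irreducible components are the $\mathcal A_{K_c}$.

### 2.2. Virtual pullbacks

Obstruction theories are always perfect. We use two facts; see [Ma, §4], [BS, Appendix B] and [HW].

**(V1)** An obstruction theory for $\phi\colon M\to\mathcal B$ defines a pullback $\phi^!$ after any base change. It commutes with flat pullback, Gysin maps, and proper pushforward of DM type. The virtual class is $\phi^![\mathcal B]$.

**(V2)** If $\mathcal B\to\mathcal B'$ is smooth, there is an induced obstruction theory over $\mathcal B'$ with the same virtual class. Its virtual tangent class is increased by $T_{\mathcal B/\mathcal B'}$.

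### 2.3. Labelled complexes

Let $Y$ be either a projective snc pair or the total space of a projective snc degeneration over $B$. In the second case the boundary consists of the reduced fibre $Y_0$ and possibly horizontal divisors. As in [MR2], intersections of the boundary components $D_1,\dots,D_r$ are taken to be connected. The fibre dimension is $3$ for DT and PT, and arbitrary for GW.

Let $\Sigma\subset\mathbb R^r_{\ge0}$ be the cone complex of $Y$. A point $v\in\Sigma$ determines the stratum $W_v=\bigcap_{v_i>0}D_i$. For a degeneration, the height $t$ is the sum of the vertical coordinates, and $\Delta=t^{-1}(1)$.

A *labelled complex* is a polyhedral complex of dimension at most $1$ embedded in $\Sigma$, with rational slopes and with unbounded edges parallel to rays of $\Sigma$. Each edge has a positive integer weight $n_e$. Each vertex has a label, consisting of a class $\beta_v\in H_2(W_v)$, a number $\chi_v$ and, in GW theory, a set of markings.

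A vertex is *trivial* if it merely subdivides a straight edge of constant weight and its label is zero. Complexes that differ by trivial vertices are regarded as equal.

A *family* over $\Theta$ is a cone complex $G$ embedded in $\Sigma\times\Theta$ whose fibres are labelled complexes. We require $G\to\Theta$ to be flat and surjective on the lattices of cones. Labels and weights are constant over the interior of each cone, and they add when vertices or edges come together over a face. For a degeneration, $t$ must factor through $\Theta$.

Two families can always be compared, as follows.

**(C)** Given families over $\Theta$ and $\Theta'$, the pairs of points with equal fibres form the support of a cone complex mapping to both. After refining this complex, the two families over it have a common subdivision that is again a family.

Indeed, the set of pairs is closed, and is described by finitely many linear conditions on the positions of vertices. Over it the two families have the same support. Intersect their cones, flatten, and scale the lattice of the base.

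### 2.4. Curves

A family gives the *expansion* $\mathcal X_G=Y\times_{\mathcal A_\Sigma}\mathcal A_G$. It is flat over $\mathcal A_\Theta$, or over $\mathcal B_\Theta$ for a degeneration. A fibre has a smooth, usually non-proper, component for each vertex, and disjoint smooth divisors for the edges. Along the double divisor of a bounded edge the local equation is $xy=s$, where $s$ is the monomial given by the length of the edge.

Let $M(G)$ be the stack, over the same base, of proper transverse curves in the fibres that meet every component and realise the labels. Here $\beta_v$ is the pushforward of the class of the curve on the component $v$. The remaining terms have the following meanings.

*DT and PT.* A curve is a quotient, or a stable pair, $I=[\mathcal O\to F]$. It is transverse if, near each edge divisor $\mathcal D$, the section is onto and $\mathrm{Tor}_1(F,\mathcal O_{\mathcal D})=0$. The weight $n_e$ is the length of $F|_{\mathcal D}$, and
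$$\chi_v=\chi(F_v)-\tfrac12\textstyle\sum_{e\ni v}n_e.$$
The relative virtual tangent complex is $\mathbb T=R\pi_*R\mathcal Hom(I,I)_0[1]$. The insertion $\tau_a(\zeta)$ acts by
$$z\mapsto\pi_*(\mathrm{ch}_{a+2}(I)\,\zeta\cap\pi^*z),$$
with the Chern character localised on the curve.

*GW.* A curve is a stable map $f$ with possibly disconnected source $C$. It is transverse if the preimage of the edge divisors is a finite, unordered set of *special points*, at which $f$ is given a logarithmic lift [K]. Concretely, special points of contact order $k$ are of two kinds.

- Over the boundary they are smooth points, with local form $x=z^k$. The lift is unique.
- Over double divisors they are nodes, with local form $x=z_1^k$, $y=z_2^k$, $z_1z_2=\rho$. The lift is the choice of $\rho$ as a $k$-th root of $s$ in the logarithmic structure of the base.

The weight $n_e$ is the total contact order, and
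$$\chi_v=2\chi(\mathcal O_{C_v})-\#\{\text{special points on }C_v\}.$$
The lattice of $\Theta$ is scaled so that the length of each bounded edge $e$ is divisible by $n_e!$. The relative virtual tangent class is $\mathbb T=R\pi_*f^*T^{\log}+T^{\log}_{\mathfrak M}$. Here $T^{\log}$ is the fibrewise logarithmic tangent bundle of the target, and $T_{\mathfrak M}^{\log}$ is the tangent complex of the stack of pointed prestable curves, logarithmic along the special nodes. The insertions are $\psi_i^a\,\mathrm{ev}_i^*\zeta$.

In each theory $\chi_v$ is normalised to be additive, and the formation of $M(G)$ commutes with base change.

Call a complex *effective* if some curve realises it. Fix the total discrete data. A *model* is a family in which distinct points have distinct fibres and every effective complex occurs. The foundational input is the following.

**(F)** Models exist. For a model, $M(G)$ is a proper DM stack (proper over $B$ for a degeneration), with a relative obstruction theory of tangent class $\mathbb T$.

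This is [MR1, Theorem A and §§3–5] for sheaves and [R, Part I] for maps. For a degeneration one uses curves in the fibres of the total space. These are the spaces whose virtual classes define the invariants in [MR2, §§2, 6]. There, stability is expressed by prescribing the components on which the curve is a tube. The proof of Lemma 3 shows that our labels impose the same condition.

### 2.5. Points and evaluation

Let $D_e$ be a boundary divisor of a pair, met by the curves with total multiplicity $n_e$. Let $|P_e|$ be the space of effective $0$-cycles of degree $n_e$ in the fan of $D_e$.

Take a finite list of such divisors, and a cone structure $P$ on $\prod|P_e|$ that carries the universal $0$-cycles. It gives expansions $\mathcal D_e$ of $D_e$, smooth over $\mathcal A_P$. Let $H(P)\to\mathcal A_P$ parametrise one configuration in each $\mathcal D_e$, with the prescribed weights. A configuration is a finite subscheme for DT and PT. For GW it is an unordered tuple of points with contact orders.

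The stack $H(P)$ is proper and DM. It is a logarithmic modification of a product of logarithmic Hilbert schemes [MR1, §5.3], or of a product of the stacks $\coprod_{\mu\vdash n_e}[D_e^{\ell(\mu)}/\mathrm{Aut}\,\mu]$. It is smooth over $\mathcal A_P$, since Hilbert schemes of points on smooth surfaces are smooth. Its relative tangent bundle is a sum $\sum_eT_e$, with one term for each divisor. Its cohomology classes are the *boundary insertions*, including the exotic ones of [MR2].

Let $\Lambda$ be the base of a model for the pair, with moduli space $M$. Recording unbounded edges modulo their directions gives, after refinement, a morphism $\Lambda\to P$. Restricting curves to the boundary gives $\mathrm{ev}\colon M\to E:=H(P)$, and hence
$$\phi\colon M\to E_\Lambda:=E\times_{\mathcal A_P}\mathcal A_\Lambda .$$
Restriction also gives a map $\mathbb T\to\sum T_e$. It is compatible with the derivative of $\mathrm{ev}$, by functoriality of the Atiyah class for sheaves and of the cotangent complex for maps. Its homotopy fibre therefore defines an obstruction theory for $\phi$, with
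$$\mathbb T_\phi=\mathbb T-\textstyle\sum_eT_e,\qquad [M]^{\mathrm{vir}}=\phi^![E_\Lambda].\tag{1}$$

## 3. The theorem

Fix a degeneration $Y\to B$, a fibre class $\beta\in H_2(Y)$, an Euler characteristic, and a model $G\to\Theta$. Let $M_0$ be the fibre of $M(G)$ over $0$.

After a ramified base change of $B$, all vertices of the slices of $\Theta$ and $G$ are lattice points. This dilates $\Delta$ and changes neither $Y_0$ nor the smooth fibres. We make this base change and keep the notation.

**The graphs.** Let $\gamma$ be one of the finitely many vertices of the slice of $\Theta$. We identify it with its fibre, a labelled complex in $\Delta$, keeping any trivial vertices. These are the rigid complexes of [MR2]. Let $M_\gamma$ be the restriction of $M(G)$ to the component $\mathcal A_{\Theta_\gamma}$ of $\mathcal B_{\Theta,0}$, with the restricted obstruction theory.

**The pairs.** For a vertex $v$ of $\gamma$, put $J=\{i:v_i>0\}$ and choose a vertical index $i_0\in J$. Forgetting the coordinate $i_0$ identifies the tangent cone of $\Delta$ at $v$ with
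$$\mathbb R^{J\smallsetminus i_0}\times(\text{fan of }W_v).$$
Put the fan of projective space on the first factor. Then make smooth star subdivisions until the directions of the edges at $v$ are rays. Call the result $\Sigma_v$, and set
$$X_v=Y_0\times_{\mathcal B_{\Sigma,0}}\mathcal A_{\Sigma_v}.$$
The map $\mathcal A_{\Sigma_v}\to\mathcal B_{\Sigma,0}$ is the one in (T). It pulls $D_i$ back to the line bundle of the $i$-th coordinate function, with the zero section if $i\in J$ and the tautological section otherwise. Any other smooth projective subdivision with these rays would serve equally well below.

For $X_v$ we draw complexes in $|\Sigma_v|\subset\mathbb R^r$, and we continue to record classes in strata of $Y$. The proof of (ii) below shows that this loses no information. The expansion of a family $G'$ is $Y_0\times_{\mathcal B_{\Sigma,0}}\mathcal A_{G'}$. This makes sense whenever $G'$ respects the tangent cones of the cells of $\Delta$, even if it crosses other walls of $\Sigma_v$, and we allow such families.

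Each edge $e$ at $v$ gives a divisor $D_e\subset X_v$. For a bounded edge $e=vw$, the divisors in $X_v$ and $X_w$ compactify the same double divisor of the expansion of $\gamma$. Their fans have the same support, namely the tangent cone of $\Delta$ along $e$ modulo the direction of $e$. So they have the same $|P_e|$, and the same spaces of points up to refinement.

**The diagonal.** For each $v$ separately, choose a model for $X_v$ with the discrete data of $v$, with base $\Lambda_v$ and moduli space $M_v$. Choose also a smooth cone structure $P_v$ on $\prod_{e\ni v}|P_e|$, such that
$$\Lambda_v\to P_v\ \text{ is flat.}$$
This is possible by §2.1, and any such choice is allowed. Put $E_v=H(P_v)$, and let $\Lambda,P,M,E$ be the products over $v$.

Choose a smooth cone structure $Q$ on $\prod_e|P_e|$, the product over all edges of $\gamma$, such that the diagonal $Q\to P$ is a morphism. Put $H=H(Q)$. We obtain a map of smooth proper DM stacks
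$$\delta\colon H\to E,$$
which parametrises the strict transform of the diagonal.

Finally, define a locally constant function $m$ on $H$. For DT and PT, $m=1$. For GW, $m$ is the product of the contact orders of all points on bounded edges.

**Theorem** (Maulik–Ranganathan). *The following hold in DT, PT and GW theory.*

*(i) $[M_0]^{\mathrm{vir}}=\sum_\gamma[M_\gamma]^{\mathrm{vir}}$.*

*(ii) Each $X_v$ is an snc pair birational to a projective bundle over a stratum of $Y_0$. Its curve class and Euler characteristic are determined by $\gamma$.*

*(iii) After refining $\Theta_\gamma$, cutting curves defines a proper map $\kappa\colon M_\gamma\to M\times_EH$, and*
$$\kappa_*[M_\gamma]^{\mathrm{vir}}=m\cdot\delta^![M]^{\mathrm{vir}}.$$
*In particular, the pushforward of $[M_\gamma]^{\mathrm{vir}}$ to $M$ is $\mathrm{ev}^*(\delta_*m)\cap\prod_v[M_v]^{\mathrm{vir}}$.*

*(iv) For each $\gamma$, take a Künneth decomposition $\delta_*m=\sum_j\bigotimes_v\eta_{v,j}$ with $\eta_{v,j}\in H^*(E_v)$. For $b\neq0$ and classes $\zeta_i\in H^*(Y)$ indexed by $i\in S$,*
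$$\Big\langle\prod_{i\in S}\tau_{a_i}(\zeta_i)\Big\rangle_{Y_b}=\sum_\gamma\ \sum_{S=\coprod S_v}\ \sum_j\ \pm\prod_v\Big\langle\prod_{i\in S_v}\tau_{a_i}(\zeta_i)\ \Big|\ \eta_{v,j}\Big\rangle_{X_v}.$$

The signs come from reordering odd classes. In GW theory the sets $S_v$ are already part of $\gamma$. The classes $\eta_{v,j}$ come from finitely many polyhedral operations and a Künneth decomposition on spaces of points. Thus (iv) is the algorithm asserted in [MR2, Theorem B(iii)].

## 4. Two lemmas in intersection theory

The first lemma is the only place where flatness of $\Lambda\to P$ is used. Note that a product of flat maps is flat.

**Lemma 1.** *Let $R$ be a refinement of $\Lambda\times_PQ$, and put $H_R=H\times_{\mathcal A_Q}\mathcal A_R$. Then the map*
$$p\colon H_R\longrightarrow E_\Lambda\times_EH=\mathcal A_\Lambda\times_{\mathcal A_P}H$$
*is proper of DM type, and $\delta^![E_\Lambda]=p_*[H_R]$.*

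*Proof.* The map $p$ is a base change of the composite
$$\mathcal A_R\to\mathcal A_{\Lambda\times_PQ}\to\mathcal A_\Lambda\times_{\mathcal A_P}\mathcal A_Q.$$
The first arrow comes from a refinement. The second is the finite map from a fine and saturated fibre product to the ordinary one. This proves the first claim.

For the second, work on one connected component of $H$, of dimension $d$. Both classes have dimension $d$. Stratify $\mathcal A_\Lambda\times_{\mathcal A_P}H$ by the cones $\sigma$ of $\Lambda$. If $\sigma$ maps onto the cone $\tau$ of $P$, its stratum has dimension
$$\dim H_\tau+\dim\tau-\dim\sigma,$$
where $H_\tau\subset H$ is the preimage of the stratum $\tau$ of $\mathcal A_P$. Flatness gives $\dim\tau\le\dim\sigma$.

If $\tau\ne0$, then $H_\tau$ lies in the boundary of $H$, so $\dim H_\tau<d$. If $\tau=0$ and $\sigma\neq0$, then $\dim\tau<\dim\sigma$. Hence every stratum with $\sigma\ne0$ has dimension less than $d$. By excision [Kr], a class of dimension $d$ is determined by its restriction to the open stratum $\sigma=0$.

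Since $Q\to P$ is injective, that stratum is the interior $H^\circ$ of $H$, and $p$ is an isomorphism over it. Also, the part of $E_\Lambda$ with $\sigma=0$ is an open substack of $E$. So both classes restrict to $[H^\circ]$. ∎

The next lemma is due to Siebert [S] when the space embeds in a smooth one. We give a proof that needs no embedding.

**Lemma 2.** *Let $N$ be a proper DM stack with a map to a pure-dimensional Artin stack. Two relative obstruction theories with the same tangent class in $K$-theory have the same virtual class.*

*Proof.* Each theory embeds the relative intrinsic normal cone in a vector bundle stack and intersects it with the zero section [BF]. We compare the contributions of one reduced irreducible component $\mathfrak C$ of the cone.

Choose a projective variety $Z$ with a generically finite surjection onto the support of $\mathfrak C$. Let $\mathfrak C_Z$ be the closure of the generic fibre of $\mathfrak C\times_NZ\to Z$. Its class pushes forward to a positive multiple of $[\mathfrak C]$. Intersection with the zero section commutes with this pushforward, so it suffices to treat $\mathfrak C_Z$.

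On $Z$, the tangent complex $\mathbb T$ of either theory has a resolution $[V_0\to V_1]$ by vector bundles. Then $\mathfrak C_Z=[C/V_0]$ for a cone $C\subset V_1$. By [F, Example 4.1.8], its intersection with the zero section is the part, in the virtual dimension, of
$$c(V_1)\cap s(C)=c(\mathbb T)^{-1}\cap\big(c(V_0)\cap s(C)\big).$$

It remains to see that $c(V_0)\cap s(C)$ depends only on $\mathfrak C_Z$. Given a second presentation $[C'/V_0']$, put $C''=C\times_{\mathfrak C_Z}C'$. There are exact sequences of cones
$$0\to V_0'\to C''\to C\to0,\qquad 0\to V_0\to C''\to C'\to0.$$
By [F, Example 4.1.6],
$$c(V_0)\cap s(C)=c(V_0)c(V_0')\cap s(C'')=c(V_0')\cap s(C').\qquad∎$$

## 5. Cutting curves

**Lemma 3.** *Let $G'$ and $G$ be families over the same base, where $G'$ subdivides $G$ by trivial vertices. Then $M(G')\cong M(G)$, compatibly with the class $\mathbb T$, the insertions and the evaluations.*

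*Proof.* In each fibre, the map $q\colon\mathcal X_{G'}\to\mathcal X_G$ contracts chains of $\mathbb P^1$-bundles onto edge divisors. On such a bundle the curve has class zero in $Y$. The edge divisor is a torus bundle over a locally closed stratum of $Y$, so the curve lies in finitely many $\mathbb P^1$-fibres. We show that $\chi_v=0$ forces it to be a tube.

*Sheaves.* Trivialise the bundle over an affine open set containing the images of these fibres, and push $F$ forward to $\mathbb P^1$. The result has rank $n_e$ and is generically generated by sections coming from functions on the affine set. So its Euler characteristic is at least $n_e$. Equality holds exactly when it is a trivial bundle generated by those sections, that is, when $\mathcal O\to F$ is pulled back from the divisor. The condition $\chi_v=0$ is this equality.

Thus every curve upstairs is, fibre by fibre, a pullback. We have $Rq_*\mathcal O=\mathcal O$, and transversality gives $Lq^*F=q^*F$. By cohomology and base change, $q^*$ and $q_*$ are mutually inverse on flat families. The projection formula identifies $\mathbb T$ and the insertions.

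*Maps.* The curve on the bundle has no markings. A constant connected component then has genus at least $2$, and a nonconstant one has at least two special points. So each component contributes at most $0$ to $\chi_v$. Equality holds only for a cover $\mathbb P^1\to\mathbb P^1$ of a fibre, totally ramified at both ends.

Logarithmic pullback along $q$ inserts exactly these covers, and stabilisation [AMW, Appendix B] is its inverse. Contracting these chains is logarithmically étale, on curves and on their moduli, and it does not affect the markings. So $\mathbb T$ and the insertions are preserved.

In both cases $q$ identifies the boundary divisors, and hence the evaluations. ∎

Now fix $\gamma$. For each vertex $v$, let $G_v$ be the star of $G$ at $(v,\gamma)$. It is a family over $\Theta_\gamma$ of complexes in $|\Sigma_v|$.

A point $\xi\in\Theta_\gamma$ is a tangent vector at $\gamma$. The fibres $\gamma_\epsilon$ over $\gamma+\epsilon\xi$, for small $\epsilon\ge0$, form a *linear deformation* of $\gamma$: the vertices move linearly and the slopes are constant. The fibre $\Gamma_v$ of $G_v$ over $\xi$ is characterised by
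$$\gamma_\epsilon=v+\epsilon\,\Gamma_v\quad\text{near }v.\tag{2}$$

Consider tuples $(\Gamma_v)$ such that $\epsilon\Gamma_v$ tends to the labelled star of $v$ in $\gamma$ as $\epsilon\to0$. Call such a tuple *matching* if, for each bounded edge $e=vw$, the complexes $\Gamma_v$ and $\Gamma_w$ define the same point of $|P_e|$.

**Lemma 4.** *Formula (2) gives a bijection between germs of linear deformations of $\gamma$ and matching tuples.*

*Proof.* Each vertex of $\gamma_\epsilon$ tends to a vertex of $\gamma$. Each edge either shrinks to a vertex, or tends to an edge $e$ and is parallel to it. If $e=vw$ is bounded, an edge of the second kind appears in both $\Gamma_v$ and $\Gamma_w$ as an unbounded edge, with the same weight and the same displacement from $e$. So the tuple matches, and it determines $\gamma_\epsilon$.

Conversely, given a matching tuple, place $v+\epsilon\Gamma_v$ near each $v$. Matching says that the edges leaving $v$ and $w$ along $e$ lie on the same lines, with the same weights. Join them. For small $\epsilon$ the result is embedded, and it lies in $\Delta$ because cells are convex. ∎

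By *matching curves* over $\mathcal A_{\Theta_\gamma}$ we mean one curve in each $M(G_v)$, together with an identification of the two boundary configurations for each bounded edge of $\gamma$. The next lemma holds whether or not the family $G$ is a model.

**Lemma 5.** *Cutting defines a map $g$ from $M_\gamma$ to the stack of matching curves. It is an isomorphism for sheaves, and is finite étale of degree $m$ for maps. In $K$-theory,*
$$\mathbb T=\sum_v\mathbb T_v-\sum_{e\ \mathrm{bounded}}T_e.\tag{3}$$

*Proof.* By (T), the expansion $\mathcal X$ over $\mathcal A_{\Theta_\gamma}$ is the union of the expansions $\mathcal X_v=\mathcal X_{G_v}$. These meet in pairs along the divisors $\mathcal D_e$ of the bounded edges of $\gamma$. There the local equation is $xy=s$, and $s$ vanishes as a function because $e$ has positive length. So there is an exact sequence
$$0\to\mathcal O_{\mathcal X}\to\bigoplus_v\mathcal O_{\mathcal X_v}\to\bigoplus_{e\ \mathrm{bounded}}\mathcal O_{\mathcal D_e}\to0.\tag{4}$$

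*Sheaves.* If $F$ is transverse, then (4) stays exact after tensoring with $F$, and its terms are flat over the base. Conversely, for matching curves the kernel of $\bigoplus F_v\to\bigoplus F_e$ is flat and transverse, inherits a section, and restricts to the $F_v$. So $g$ is an isomorphism.

To obtain (3), tensor (4) with $R\mathcal Hom(I,I)_0[1]$ and push forward. On the surface $\mathcal D_e$ this gives the tangent bundle of the Hilbert scheme.

*Maps.* At a node over $\mathcal D_e$, the smoothing parameter $\rho$ is a monomial with positive value at $\gamma$, so it also vanishes as a function. These nodes therefore persist in families, and cutting at them defines $g$.

Conversely, matching curves glue to a map $C\to\mathcal X$. The only missing datum is a $k$-th root of $s$ at each new node of contact order $k$. These roots form a torsor under the $k$-th roots of unity. So $g$ is finite étale of degree $\prod k=m$.

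The bundle $T^{\log}$ restricts to $T^{\log}_{X_v}$ on $\mathcal X_v$. On $\mathcal D_e$ it has class $T_{\mathcal D_e}+\mathcal O$, where $T_{\mathcal D_e}$ is the fibrewise tangent bundle. The normalisation sequence of $C$ gives
$$R\pi_*f^*T^{\log}=\sum_vR\pi_*f_v^*T^{\log}-\sum_{\text{new nodes}}(T_{\mathcal D_e}+\mathcal O).$$
The residue sequence on the stack of curves gives
$$T^{\log}_{\mathfrak M}=\sum_vT^{\log}_{\mathfrak M_v}+\sum_{\text{new nodes}}\mathcal O.$$
The sum of these two identities is (3). ∎

## 6. Proof of the theorem

**(i)** By (T), $[\mathcal B_{\Theta,0}]=\sum_\gamma[\mathcal A_{\Theta_\gamma}]$. Apply virtual pullback and (V1). Without the base change, the same argument counts each $M_\gamma$ with the multiplicity of its component.

**(ii)** By construction, $X_v$ is obtained from the projective bundle
$$\mathbb P\Big(\mathcal O\oplus\bigoplus_{i\in J\smallsetminus i_0}\mathcal O(D_i)\Big)\to W_v$$
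by blowing up strata. By the projective bundle and blowup formulas, a class in $H_2(X_v)$ is determined by its pushforward to $W_v$ and its intersection numbers with the boundary divisors. The pushforward is $\beta_v$. The intersection numbers are $n_e$ for the divisors $D_e$, and zero for the others. The Euler characteristic is read from $\chi_v$.

**(iii)** *Step 1: the right side is a virtual class on matching curves.* Let $R$ be a refinement of $\Lambda\times_PQ$, and put
$$N=M\times_{E_\Lambda}H_R.$$
This is the stack of matching curves for the vertex families pulled back to $\mathcal A_R$. Write $p$ also for the induced proper map $N\to M\times_EH$. By (1), (V1) and Lemma 1,
$$\delta^![M]^{\mathrm{vir}}=\delta^!\phi^![E_\Lambda]=\phi^!\delta^![E_\Lambda]=p_*\phi^![H_R].\tag{5}$$
By (V2), $\phi^![H_R]$ is the virtual class of an obstruction theory for $N\to\mathcal A_R$. Its tangent class is
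$$\sum_v\Big(\mathbb T_v-\sum_{e\ni v}T_e\Big)+\sum_eT_e=\sum_v\mathbb T_v-\sum_{e\ \mathrm{bounded}}T_e.\tag{6}$$

*Step 2: $M_\gamma$ and $N$ lie over the same base.* In a model, distinct points have distinct fibres. So $|R|$ is a set of matching tuples, and by Lemma 4 so is $|\Theta_\gamma|$. By (C), we may refine $R$ and $\Theta_\gamma$ so that their intersection is a common subcomplex $R_0$, over which the two families for each $v$ have a common subdivision. By (V1), the virtual class of the refined $M_\gamma$ pushes forward to the original one.

We claim that both $M_\gamma$ and $N$ map into the open substack $\mathcal A_{R_0}$. Take a curve in either stack, and a rational point $\xi$ in the interior of the cone over which it lies.

If the curve is in $M_\gamma$, its pieces realise the complexes $\Gamma_v$ of $\xi$. These are then effective, so they occur in the models $\Lambda_v$. Hence $\xi\in|R|$.

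If the curve is in $N$, Lemma 4 turns $\xi$ into a linear deformation $\gamma_\epsilon$. Apply Lemma 5 to the family given by the cone over this deformation. The matching curves glue, so $\gamma_\epsilon$ is effective for small $\epsilon>0$. It therefore occurs in the model $\Theta$, and by (C) it traces a linear path there. Hence $\xi\in|\Theta_\gamma|$.

In both cases $\xi$, and with it the whole cone, lies in $R_0$. This proves the claim.

*Step 3: the virtual classes agree.* Over $\mathcal A_{R_0}$, Lemma 3 identifies $N$ with the stack of matching curves for the families $G_v$. Lemma 5 then gives a finite étale map $g\colon M_\gamma\to N$ of degree $m$. Set $\kappa=p\circ g$.

The map $M_\gamma\to\mathcal A_{R_0}$ now has two obstruction theories: its own, and the one pulled back from $N$. By (3) and (6), they have the same tangent class. By Lemma 2,
$$[M_\gamma]^{\mathrm{vir}}=g^*\phi^![H_R].$$
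Pushing forward and using (5) gives $\kappa_*[M_\gamma]^{\mathrm{vir}}=m\cdot\delta^![M]^{\mathrm{vir}}$. The statement on $M$ follows from the projection formula, since $E$ is smooth.

**(iv)** By (V1), the virtual classes of the fibres of $M(G)\to B$ are the Gysin restrictions of the virtual class of $M(G)$. This map is proper, and the insertions are defined on all of $M(G)$. So the invariant of $Y_b$ may be computed on $M_0$. By (i), it is the sum of the integrals over the $M_\gamma$.

For sheaves, the expansion over $M_\gamma$ is the reduced union of the $\mathcal X_v$, and $I$ restricts to $I_v$ on $\mathcal X_v$. So each insertion is the sum over $v$ of the corresponding insertions on $M_v$. For maps, each insertion is pulled back from the vertex that carries the marking. Lemma 3 preserves these descriptions.

Expand the product of the insertions, push forward to $M=\prod M_v$ using (iii), and substitute the Künneth decomposition of $\delta_*m$. Every term is then a product of integrals over the $M_v$. This is the stated formula. ∎

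**Conventions in GW theory.** Ordering the special points turns $m$ into the familiar factor $\prod\mu_i/|\mathrm{Aut}\,\mu|$. The two cancelling factors $\ell(\gamma)^{\pm1}$ of [MR2] are absorbed by our choice of lattices. Excluding constant connected components is an open and closed condition compatible with cutting, so the theorem also holds with that convention.

The form of (iii) with one factor for each *connected* piece has the same proof. Restrict to the open and closed part of $M_\gamma$ where the connected components of the curves $C_v$ have given discrete data and are joined by a given graph. Pass to the finite étale cover that orders these components and their special points. Each $\Gamma_v$ is then a sum of complexes, one for each piece. Recording the summands replaces $\Theta_\gamma$ by a complex mapping to it isomorphically on each cone, which is an étale change of Artin fan. Now read Steps 1–3 with $v$ indexing the pieces and $e$ indexing their special points, glued in pairs along the bounded edges.
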